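\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Diag}{Diag}

\title{The Brascamp--Lieb and Entropy Power Inequalities\\ at Finite Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Anantharam, Jog and Nair unified the Brascamp--Lieb inequality and the entropy power inequality by showing that Gaussians maximize a weighted difference of entropies. We show that their theorem is the infinite-scale limit of a theorem that holds at every scale. Entropy is replaced by the gap between the rate--distortion function and the Shannon lower bound, or equivalently by the relative entropy to the nearest Gaussian mixture. We prove that Gaussians remain extremal for all linear maps, all weights and all compatible matrix-valued scales. This includes weights for which the classical relative entropy inequality fails, and for which a covariance constraint does not restore Gaussian optimality. The proof is by successive refinement, and uses no doubling argument, heat flow or transport map. Consequences include an entropy power inequality for rate--distortion functions, and the fact that on sub-Gaussian laws the Gaussian logarithmic Sobolev and Talagrand constants improve by exactly a factor of two. We also obtain the sum capacity of two-tier Gaussian interference networks in a new regime. For the one-to-many channel, our condition for the optimality of treating interference as noise is necessary up to a factor of two, whereas the classical condition can be off by an unbounded factor.
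\end{abstract}

\section{Introduction}

Many converse proofs for Gaussian networks end with the same task. A weighted combination of entropies has to be maximized over all input distributions, and one needs to know that Gaussian inputs achieve the maximum. The entropy power inequality (EPI) \cite{Sha48,Sta59} and the Brascamp--Lieb inequality (BLI) \cite{BL76,CCE09} are the two basic results of this kind. Both stop applying once the functional rewards an input for having large variance. This happens in interference problems, where an interferer that spends its power on a decodable codebook does little harm. In this paper we prove a Gaussian optimality theorem that holds on both sides of this threshold, and that contains the EPI and the BLI as limiting cases.

Throughout, $[n]:=\{1,\dots,n\}$, logarithms are natural, $|A|$ is the determinant, $\|A\|_{\rm HS}$ is the Hilbert--Schmidt norm, and $\preceq$ is the positive semidefinite order. We write $\gamma_K$ for $\cN(0,K)$, $\gamma$ for the standard Gaussian law in any dimension, and $D(X\|\gamma)$ for the relative entropy of the law of $X$ with respect to $\gamma$. The matrix $\Cov(X|U)$ is the conditional covariance \emph{averaged} over $U$. We set $\psi(x):=x-1-\log x$.

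\paragraph{The unified inequality:}
Let $X=(X_1,\dots,X_k)$ have independent blocks, let the $A_j$ be surjective linear maps, and let $c_j,d_i>0$. Anantharam, Jog and Nair \cite{AJN} proved that
\begin{equation}\label{eq:ajn}
\sum_{i=1}^k d_i h(X_i)-\sum_{j=1}^m c_j h(A_jX)\le M_g,
\end{equation}
where $M_g$ is the supremum of the left side over Gaussian blocks. The case $k=1$ is the BLI, and the case of a sum of two blocks is the EPI.

\paragraph{The threshold:}
Let $Y_j$ be $A_jX$ plus Gaussian noise. The functional
\begin{equation}\label{eq:rel}
\sum_j c_jD(Y_j\|\gamma)-\sum_i d_iD(X_i\|\gamma)
\end{equation}
is an entropy combination of the same type plus a quadratic form in $X$. If this form is positive in some direction of some block, then translating that block makes \eqref{eq:rel} unbounded. The simplest example is the inequality
\begin{equation}\label{eq:sdpi}
D\big(\rho X+\sqrt{1-\rho^2}\,Z\,\big\|\,\gamma\big)\le\rho^2D(X\|\gamma),\qquad Z\sim\gamma,
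\end{equation}
whose constant is attained by translates of $\gamma$. Centered Gaussians with covariance at most $I$ satisfy \eqref{eq:sdpi} with $\rho^4$ in place of $\rho^2$. Yet among all centered $X$ with $\Cov(X)\preceq I$ the best constant is still $\rho^2$, because a rare large translation can be hidden inside a mixture (Remark~\ref{rem:spike}). So beyond the threshold, Gaussian optimality under a covariance constraint is false. The counterexamples are mixtures of translated Gaussians, and one may ask whether such mixtures are the only obstruction.

\paragraph{Our contributions:}
We show that they are. Let $\Delta_L(X)$ be the relative entropy from $X$ to the closest mixture of translates of $\gamma_L$. It is also the gap between the rate--distortion function of $X$ and the Shannon lower bound at slope determined by $L$. Our main result, Theorem~\ref{thm:main}, states that Gaussians maximize
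\[
\sum_j c_j\Delta_{L_j'}(Y_j)-\sum_i d_i\Delta_{L_i}(X_i)
\]
for \emph{all} weights, provided each output scale $L_j'$ is at least the scale induced by the input scales. Sending the scales to infinity gives \eqref{eq:ajn}. Restricting to sub-Gaussian inputs shows that Gaussians maximize \eqref{eq:rel} in that class, again for all weights.

Three consequences follow. Theorem~\ref{thm:epi} is an EPI at every scale, with Shannon's as the limit. Theorem~\ref{thm:criterion} says exactly when the optimal constant is zero; in particular $\rho^2$ becomes $\rho^4$ in \eqref{eq:sdpi}, and the logarithmic Sobolev constant is halved. Theorem~\ref{thm:capacity} gives new exact sum capacities for interference networks.

The main idea is to describe each input by a rate--distortion code and to refine the code in small steps. An optimal description leaves a sub-Gaussian error. Sub-Gaussianity survives independent sums and linear maps, and it forces each further refinement to be informative about every output. This also gives a new and elementary proof of \eqref{eq:ajn}, and hence of the BLI and the EPI.

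\paragraph{Related work:}
The proof in \cite{AJN} uses subadditivity and the doubling argument of Geng and Nair \cite{GN14}. Other proofs of \eqref{eq:ajn} are due to Courtade \cite{Cou19} and to Courtade and Liu \cite{CL21}, and the equality cases were found by Aras, Courtade and Zhang \cite{ACZ22}. Versions of the BLI under pointwise log-concavity or log-convexity constraints are studied in \cite{BN21,Amm26}. Theorem~\ref{thm:main} makes no such assumption.

The link between the Shannon lower bound and Gaussian mixtures is classical \cite{Ber71,Rose94}. Our construction borrows from successive refinement \cite{EC91} and from Rose's annealing picture \cite{Rose94}, in which reproduction points split as the slope increases. It is also close in spirit to Eldan's decompositions with controlled covariance \cite{Eld20} and to Lehec's stochastic proofs of the BLI and the EPI \cite{Leh13}. Those works reveal the vector through Gaussian noise, whereas we use rate--distortion optimal channels. The entropic description of sub-Gaussianity that we use goes back to Bobkov and G\"otze \cite{BG99}.

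Fathi, Indrei and Ledoux \cite{FIL16} halved the logarithmic Sobolev constant for centered laws with Poincar\'e constant at most one. Sub-Gaussian laws need not satisfy any Poincar\'e inequality. The linearized statement is the improved Poincar\'e inequality of \cite{CFM04}. Eldan, Lehec and Shenfeld \cite{ELS20} identified Gaussian mixtures as the obstruction to stability of the logarithmic Sobolev inequality. Earlier work on interference channels is discussed in Section~\ref{sec:capacity}.

\paragraph{Structure of the paper:}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} states the main results and derives their special cases. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}. Section~\ref{sec:capacity} treats interference networks, and Section~\ref{sec:end} lists what remains open.

\section{Preliminaries and notation}\label{sec:prelim}

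A random vector is \emph{admissible} if it has a finite second moment and a density with finite differential entropy. Admissibility is preserved by surjective linear maps, by concatenating independent vectors, and by conditioning on events of positive probability. Auxiliary variables take finitely many values unless we say otherwise.

\begin{definition}\label{def:gap}
For an admissible $X$ in $\R^n$, a matrix $L\succ0$ and an auxiliary variable $U$, let
\begin{equation}\label{eq:gapU}
\Delta_L(X;U):=\tfrac12\tr\big(L^{-1}\Cov(X|U)\big)+\tfrac12\log|2\pi L|-h(X|U).
\end{equation}
The \emph{gap of $X$ at scale $L$} is $\Delta_L(X):=\inf_U\Delta_L(X;U)$.
\end{definition}

The quantity \eqref{eq:gapU} is the average relative entropy of $P_{X|U}$ with respect to $\cN(\E[X|U],L)$, so it is nonnegative.

\begin{remark}
The gap has two other descriptions, neither of which is needed in the proofs. First,
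\[
\Delta_L(X)=\inf_qD(P_X\|q)
\]
over finite mixtures $q$ of translates of $\gamma_L$. Indeed, $D(P_X\|q)$ is the minimum over $P_{U|X}$ of the divergence between $P_{UX}$ and the labelled mixture, and optimizing the weights and centers for a fixed $P_{U|X}$ gives \eqref{eq:gapU}. Second, let $R_X$ be the rate--distortion function for squared error, and let $\underline R_X(\delta):=h(X)-\frac n2\log(2\pi e\delta/n)$ be the Shannon lower bound. Then
\[
\Delta_{\ell I}(X)=\inf_\delta\Big\{R_X(\delta)+\frac\delta{2\ell}\Big\}-\inf_\delta\Big\{\underline R_X(\delta)+\frac\delta{2\ell}\Big\}.
\]
\end{remark}

\begin{definition}\label{def:defect}
A random vector $X$ is \emph{$L$-sub-Gaussian} if $\E e^{\theta^TX}\le e^{\theta^TL\theta/2}$ for all $\theta$, and \emph{sub-Gaussian} if this holds with $L=I$. The \emph{defect} of $X$ at scale $L$ is
\begin{equation}\label{eq:defect}
\Gamma_L(X):=\sup_U\Big\{\tfrac12\tr\big(L^{-1}(\Cov(X)-\Cov(X|U))\big)-I(X;U)\Big\}.
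\end{equation}
We write $\Gamma_L(X|U)$ for the average over $u$ of the defect of $X$ given $U=u$.
\end{definition}

The two definitions give
\begin{equation}\label{eq:split}
\Delta_L(X)=D(X-\E X\|\gamma_L)-\Gamma_L(X),\qquad 0\le\Gamma_L(X)\le\tfrac12\tr\big(L^{-1}\Cov(X)\big).
\end{equation}
An $L$-sub-Gaussian vector is centered and has zero defect (Lemma~\ref{lem:defect}), so for such a vector $\Delta_L(X)=D(X\|\gamma_L)$. This applies in particular to $X\sim\gamma_K$ with $K\preceq L$.

\begin{definition}[Datum]\label{def:datum}
Fix a decomposition $\R^n=\R^{r_1}\times\dots\times\R^{r_k}$. A \emph{datum} consists of weights $d_i>0$ and scales $L_i\succ0$ for $i\in[k]$, together with weights $c_j\ge0$, maps $A_j:\R^n\to\R^{n_j}$, noise covariances $\Sigma_j\succeq0$ and scales $L_j'$ for $j\in[m]$. With $L:=\Diag(L_1,\dots,L_k)$ and $S_j(K):=A_jKA_j^T+\Sigma_j$, we require
\begin{equation}\label{eq:compatible}
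L_j'\succeq S_j(L)\succ0\qquad\text{for all }j\in[m].
\end{equation}
An \emph{input} is a vector $X=(X_1,\dots,X_k)$ with independent admissible blocks. Its \emph{outputs} are $Y_j:=A_jX+Z_j$, where $Z_j\sim\gamma_{\Sigma_j}$ is independent of $X$.
\end{definition}

We write $\bd(\cdot)$ for the block-diagonal part of an $n\times n$ matrix, and $\dd:=\Diag(d_1I,\dots,d_kI)$. For an input $X$ and a block-diagonal $K=\Diag(K_1,\dots,K_k)\succ0$, define
\begin{align}
F(X)&:=\sum_jc_j\Delta_{L_j'}(Y_j)-\sum_id_i\Delta_{L_i}(X_i),\\
f(K)&:=\sum_jc_jD(\gamma_{S_j(K)}\|\gamma_{L_j'})-\sum_id_iD(\gamma_{K_i}\|\gamma_{L_i}),\\
Q(K)&:=\dd\,(K^{-1}-L^{-1})-\bd\Big(\sum_jc_jA_j^T\big(S_j(K)^{-1}-(L_j')^{-1}\big)A_j\Big).\label{eq:Q}
\end{align}
Then $\frac12Q$ is the gradient of $f$ on block-diagonal matrices. If $K\preceq L$ and $X\sim\gamma_K$, then $F(X)=f(K)$.

\section{Main results}\label{sec:main}

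\begin{theorem}[BLI and EPI at finite resolution]\label{thm:main}
For every datum the following hold.
\begin{enumerate}
\item[(a)] $\displaystyle\sup_XF(X)=\sup_{0\prec K\preceq L}f(K)$, where $X$ ranges over inputs and $K$ over block-diagonal matrices.
\item[(b)] If $K$ is block diagonal, $0\prec K\prec L$ and $Q(K)\succeq0$, then every input satisfies
\begin{equation}\label{eq:tangent}
F(X)\le f(K)+\tfrac12\tr\big(Q(K)(L-K)\big).
\end{equation}
In particular, a critical point of $f$ with $K\prec L$ maximizes $F$ over all inputs.
\end{enumerate}
\end{theorem}

If each $X_i$ is $L_i$-sub-Gaussian, then each $Y_j$ is $L_j'$-sub-Gaussian by \eqref{eq:compatible}, and all the gaps are ordinary relative entropies. This gives the following.

\begin{corollary}\label{cor:subg}
For every datum, the supremum of
\[
\sum_jc_jD(Y_j\|\gamma_{L_j'})-\sum_id_iD(X_i\|\gamma_{L_i})
\]
over inputs with $L_i$-sub-Gaussian blocks equals its supremum over the Gaussian inputs in this class.
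\end{corollary}

Next we state the EPI. For $X$ in $\R^n$ and $\ell>0$, define the \emph{entropy power at scale $\ell$} to be the unique $N_\ell(X)\in(0,\ell]$ with
\[
\Delta_{\ell I}(X)=\tfrac n2\,\psi\big(N_\ell(X)/\ell\big).
\]
If $X\sim\gamma_{vI}$ with $v\le\ell$, then $N_\ell(X)=v$. By \eqref{eq:split}, $N_\ell(X)$ tends to Shannon's entropy power $e^{2h(X)/n}/(2\pi e)$ as $\ell\to\infty$.

\begin{theorem}\label{thm:epi}
For independent admissible $X_1,X_2$ in $\R^n$ and all $\ell_1,\ell_2>0$,
\[
N_{\ell_1+\ell_2}(X_1+X_2)\ge N_{\ell_1}(X_1)+N_{\ell_2}(X_2).
\]
\end{theorem}

Call a datum \emph{normalized} if $L=I$ and, for all $j$, $L_j'=I$ and $\Sigma_j=I-A_jA_j^T$. For such a datum a standard Gaussian input has standard Gaussian outputs.

\begin{theorem}\label{thm:criterion}
For a normalized datum the following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_jc_j\Delta_I(Y_j)\le\sum_id_i\Delta_I(X_i)$ for all inputs.
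\item[(ii)] $\sum_jc_jD(Y_j\|\gamma)\le\sum_id_iD(X_i\|\gamma)$ for all inputs with sub-Gaussian blocks.
\item[(iii)] $\sum_jc_j\|A_jBA_j^T\|_{\rm HS}^2\le\sum_id_i\|B_i\|_{\rm HS}^2$ for all $B=\Diag(B_1,\dots,B_k)\succeq0$.
\end{enumerate}
\end{theorem}

For unrestricted inputs, translations show that the inequality in (ii) requires $\sum_jc_jA_j^TA_j\preceq\dd$. That condition is of degree two in the maps $A_j$, while (iii) is of degree four.

We now derive the special cases.

\paragraph{The Anantharam--Jog--Nair inequality:}
Take $\Sigma_j=0$, $L=sI$ and $L_j'=tI$, with $t$ large enough for \eqref{eq:compatible}. By \eqref{eq:split}, any admissible $V$ in $\R^p$ satisfies
\[
0\le\Delta_{sI}(V)+h(V)-\tfrac p2\log(2\pi s)\le\frac{\tr\Cov(V)}{2s}.
\]
Apply this to each term on both sides of Theorem~\ref{thm:main}(a). The logarithmic constants cancel, leaving
\[
\sum_id_ih(X_i)-\sum_jc_jh(A_jX)\le M_g+\frac1{2s}\sum_id_i\tr\Cov(X_i)+\frac s{2t}\sum_jc_j\|A_j\|_{\rm HS}^2.
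\]
Letting $t\to\infty$ and then $s\to\infty$ gives \eqref{eq:ajn}.

\paragraph{Entropy power inequality:}
We prove Theorem~\ref{thm:epi}. Fix $0<v_i<N_{\ell_i}(X_i)$, and put $v:=v_1+v_2$ and $\ell:=\ell_1+\ell_2$. Use the datum with the single output $X_1+X_2$ and
\[
c_1=1,\qquad L_i=\ell_iI,\qquad L_1'=\ell I,\qquad d_i=\frac{1/v-1/\ell}{1/v_i-1/\ell_i}.
\]
The matrix $K=\Diag(v_1I,v_2I)$ has $Q(K)=0$, so Theorem~\ref{thm:main}(b) gives
\[
\Delta_{\ell I}(X_1+X_2)-\tfrac n2\psi(v/\ell)\le\sum_{i=1}^2d_i\Big(\Delta_{\ell_iI}(X_i)-\tfrac n2\psi(v_i/\ell_i)\Big)\le0.
\]
The last step holds because $\psi$ decreases on $(0,1]$. Hence $N_\ell(X_1+X_2)\ge v_1+v_2$. Now let $v_i\uparrow N_{\ell_i}(X_i)$.

\paragraph{Logarithmic Sobolev and Talagrand inequalities:}
Let $J(X\|\gamma)$ be the Fisher information of $X$ relative to $\gamma$, and let $W_2$ be the quadratic Wasserstein distance. For general $X$ the optimal inequalities are $D\le\frac12J$ and $W_2^2\le2D$ \cite{Gro75,Tal96}.

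\begin{corollary}\label{cor:lsi}
If $X$ is admissible and sub-Gaussian, then for $\rho\in(0,1)$,
\[
D\big(\rho X+\sqrt{1-\rho^2}\,Z\big\|\gamma\big)\le\rho^4D(X\|\gamma),\qquad
D(X\|\gamma)\le\tfrac14J(X\|\gamma),\qquad
W_2(X,\gamma)^2\le D(X\|\gamma).
\]
All three constants are optimal in every dimension.
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{thm:criterion} with $k=m=1$, $A_1=\rho I$, $c_1=1$ and $d_1=\rho^4$. Let $X_t:=e^{-t}X+\sqrt{1-e^{-2t}}\,Z$, and write $D_t$ and $J_t$ for its relative entropy and Fisher information. De Bruijn's identity $-D_t'=J_t$ and the bound $J_t\le J_0$ give
\[
(1-e^{-4t})D_0\le D_0-D_t\le tJ_0.
\]
Letting $t\to0$ proves the second inequality. Each $X_t$ is sub-Gaussian, so $J_t\ge4D_t$. The estimate $W_2(X,\gamma)\le\int_0^\infty\sqrt{J_t}\,dt$ of Otto and Villani \cite{OV00} then gives
\[
W_2(X,\gamma)\le\int_0^\infty\frac{-D_t'}{2\sqrt{D_t}}\,dt=\sqrt{D_0}.
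\]
For $X\sim\gamma_{(1-\epsilon)I}$ we have $D\sim n\epsilon^2/4$, $J\sim n\epsilon^2$ and $W_2^2\sim n\epsilon^2/4$ as $\epsilon\to0$, which shows optimality.
\end{proof}

\begin{remark}\label{rem:spike}
A covariance constraint cannot replace sub-Gaussianity. In dimension one, let $X=\sqrt{1-\epsilon}\,G+\xi$, where $G\sim\gamma$, and the independent variable $\xi$ equals $\pm\sqrt{\epsilon/p}$ with probability $p/2$ each and is zero otherwise. Then $X$ is centered with variance one, and $H(\xi)\to0$ as $p\to0$. So $D(X\|\gamma)\to-\frac12\log(1-\epsilon)$, while the left side of \eqref{eq:sdpi} tends to $-\frac12\log(1-\rho^2\epsilon)$. The ratio tends to $\rho^2$ as $\epsilon\to0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main work is part (b). Here is an outline.
\begin{itemize}
\item \textbf{Refinement:} We choose scales $K(t)$ that decrease from $L$ to $0$ and pass through $K$. We describe each block more and more finely, at each stage optimally for the current scale. The information spent on a block is then at most the reduction of its error covariance, measured at that scale.
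\item \textbf{Transfer:} After each stage the errors have almost no defect, and the outputs inherit this property. So the next stage reveals at least a corresponding amount of information about each output.
\item \textbf{Comparison:} These two facts bound $F(X)$ by an integral of $Q(K(t))$ against the decrease of the error covariance. When $K(t)^{-1}$ is affine in $t$, the matrix $Q(K(t))$ is convex in $t$. Convexity shows that the Gaussian error covariances make the integral largest.
\end{itemize}

\subsection{Properties of the defect}

The supremum in \eqref{eq:defect} does not change if $U$ is allowed to take values in a Euclidean space. To see this, quantize $U$ more and more finely. Quantizing does not increase $I(X;U)$, and the conditional means converge in $L^2$ by the martingale convergence theorem.

\begin{lemma}\label{lem:defect}
The defect has the following properties.
\begin{enumerate}
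\item[(a)] If $X$ is $L$-sub-Gaussian, then $\Gamma_L(X)=0$.
\item[(b)] Let $X_1,\dots,X_k$ and $Z\sim\gamma_\Sigma$ be independent, and let $L=\Diag(L_1,\dots,L_k)$. If $L'\succeq ALA^T+\Sigma$ and $L'\succ0$, then
\[
\Gamma_{L'}(AX+Z)\le\sum_i\Gamma_{L_i}(X_i).
\]
\item[(c)] If $\eta>0$ and $\Gamma_L(X|U)\le\frac12\psi(1+\eta)$, then $\Cov(X|U)\preceq(1+\eta)L$.
\item[(d)] If $Y$ is admissible and $Z\sim\gamma_S$ is independent of $Y$, then
\[
\liminf_{\tau\downarrow0}\Delta_{L+\tau S}(Y+\sqrt\tau Z)\ge\Delta_L(Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that all vectors are centered. The trace in \eqref{eq:defect} then equals $\E[\mu^TL^{-1}\mu]$, where $\mu:=\E[X|U]$.

(a) The variational formula for relative entropy gives $D(P_{X|U=u}\|P_X)\ge\theta^T\mu(u)-\frac12\theta^TL\theta$. Take $\theta=L^{-1}\mu(u)$ and average over $u$.

(b) Write $Z=\Sigma^{1/2}X_0$ with $X_0\sim\gamma$, and treat $X_0$ as an extra block at scale $I$. It has zero defect by (a), so we may assume $\Sigma=0$. Let $U$ be jointly distributed with $Y=AX$. We may realize the variables as a Markov chain $X\to Y\to U$. By independence of the blocks,
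\[
I(Y;U)=I(X;U)\ge\sum_iI(X_i;U).
\]
Also $\E[Y|U]=A\mu$, and $ALA^T\preceq L'$ implies $A^T(L')^{-1}A\preceq L^{-1}$. Therefore
\[
\tfrac12\E\big[\mu^TA^T(L')^{-1}A\mu\big]-I(Y;U)\le\sum_i\Big(\tfrac12\E[\mu_i^TL_i^{-1}\mu_i]-I(X_i;U)\Big)\le\sum_i\Gamma_{L_i}(X_i).
\]

(c) After a linear change of variables, $L=I$. Suppose that $\Cov(X|U)$ has a unit eigenvector $e$ with eigenvalue $\lambda>1$. Let $V:=e^TX+\sqrt{\lambda/(\lambda-1)}\,G$, with $G$ an independent standard Gaussian. The Gaussian bound on entropy gives $I(X;V|U)\le\frac12\log\lambda$, and linear estimation gives $e^T\Cov(X|U,V)e\le1$. Hence $\Gamma_I(X|U)\ge\frac12\psi(\lambda)$, and so $\lambda\le1+\eta$.

(d) Use \eqref{eq:split}. The relative entropy term is lower semicontinuous under weak convergence of its two arguments, and $\Gamma_{L+\tau S}(Y+\sqrt\tau Z)\le\Gamma_L(Y)$ by (b).
\end{proof}

\subsection{Refinement lemma}

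\begin{lemma}\label{lem:refine}
Let $X$ be admissible, let $L^{(0)},\dots,L^{(N)}\succ0$, and let $\varepsilon>0$. There are auxiliary variables $U_0,\dots,U_N$, with $U_{s-1}$ a function of $U_s$, for which the following hold with $C_s:=\Cov(X|U_s)$:
\begin{align}
\Delta_{L^{(0)}}(X;U_0)&\le\Delta_{L^{(0)}}(X)+\varepsilon,\label{eq:r1}\\
I(X;U_s|U_{s-1})&\le\tfrac12\tr\big((L^{(s)})^{-1}(C_{s-1}-C_s)\big),&&1\le s\le N,\label{eq:r2}\\
\Gamma_{L^{(s)}}(X|U_s)&\le\varepsilon,&&0\le s\le N.\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
Call the expression in braces in \eqref{eq:defect} the \emph{gain} of $U$. Let $U_{-1}$ be constant. Suppose that $U_{s-1}$ has been chosen. For each of its values $u$, consider the law of $X$ given $U_{s-1}=u$ at scale $L^{(s)}$. Choose an auxiliary variable $V$ whose gain is nonnegative and within $\varepsilon$ of the supremum. This is possible because a constant has gain zero. Put $U_s:=(U_{s-1},V)$.

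Near-optimality at $s=0$ is \eqref{eq:r1}, and nonnegativity of the gain is \eqref{eq:r2}. For \eqref{eq:r3}, let $V'$ be any further auxiliary variable. Both terms of the gain obey the chain rule, so the gain of $(V,V')$ is the gain of $V$ plus the average gain of $V'$ given $V$. The last quantity is therefore at most $\varepsilon$. Taking the supremum over $V'$, separately for each value of $U_s$, proves \eqref{eq:r3}.
\end{proof}

\subsection{A convex path}

Fix $K$ as in Theorem~\ref{thm:main}(b), and let $B:=K^{-1}-L^{-1}\succ0$. For $t\ge0$ define
\[
K(t):=(L^{-1}+tB)^{-1},\qquad Q_t:=Q(K(t)),\qquad H_t:=\bd\Big(\sum_jc_jA_j^TS_j(K(t))^{-1}A_j\Big).
\]
Then $K(0)=L$, $K(1)=K$, and $K(t)$ decreases to $0$. With the constant matrix
\[
E:=\bd\Big(\sum_jc_jA_j^T(L_j')^{-1}A_j\Big)-\dd L^{-1},
\]
equation \eqref{eq:Q} becomes
\begin{equation}\label{eq:Qt}
Q_t=E+\dd K(t)^{-1}-H_t.
\end{equation}

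\begin{lemma}\label{lem:convex}
We have $Q_t\preceq Q_1$ for $0\le t\le1$, and $Q_t'\succeq0$ for $t\ge1$.
\end{lemma}

\begin{proof}
For every vector $y$,
\[
y^TS_j(K(t))^{-1}y=\min\big\{x^TK(t)^{-1}x+\|z\|^2:\ A_jx+\Sigma_j^{1/2}z=y\big\}.
\]
This is a minimum of affine functions of $t$. So $H_t$ is concave in the semidefinite order, and $Q_t$ is convex by \eqref{eq:Qt}. We have $Q_0\preceq0$ by \eqref{eq:Q} and \eqref{eq:compatible}, and $Q_1\succeq0$ by assumption. Convexity gives $Q_t\preceq(1-t)Q_0+tQ_1\preceq Q_1$ on $[0,1]$, and $Q_t'\succeq Q_1-Q_0\succeq0$ on $[1,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part (b)]
Until Step 5 we assume that $\Sigma_j\succ0$ for all $j$.

\emph{Step 1: Construction.}
Fix integers $T\ge2$ and $q\ge1$, and put $N:=qT$ and $t_s:=s/q$. Let $\eta>0$ and $\varepsilon:=\frac12\psi(1+\eta)$. Apply Lemma~\ref{lem:refine} to each block $X_i$ with the scales $K_i(t_0),\dots,K_i(t_N)$. Do this independently for different blocks and independently of the noises. Let $U_s$ collect the $k$ variables of stage $s$.

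Given $U_s$, the blocks and each noise $Z_j$ are still independent. Hence $C_s:=\Cov(X|U_s)$ is block diagonal, and $\Cov(Y_j|U_s)=S_j(C_s)$. By \eqref{eq:r3} and Lemma~\ref{lem:defect}(c),
\begin{equation}\label{eq:C}
C_s\preceq C_{s-1}\preceq\Cov(X)\quad(s\ge1),\qquad C_s\preceq(1+\eta)K(t_s)\quad(s\ge0).
\end{equation}
Define
\[
\Psi_s:=\sum_jc_j\Delta_{L_j'}(Y_j;U_s)-\sum_id_i\Delta_{L_i}(X_i;U_s).
\]
By Definition~\ref{def:gap} and \eqref{eq:r1},
\begin{equation}\label{eq:start}
F(X)\le\Psi_0+\varepsilon\sum_id_i.
\end{equation}

\emph{Step 2: One refinement.}
Write $G_s:=C_{s-1}-C_s\succeq0$. By \eqref{eq:gapU},
\[
\Psi_{s-1}-\Psi_s=\tfrac12\tr(EG_s)+\sum_id_iI(X_i;U_s|U_{s-1})-\sum_jc_jI(Y_j;U_s|U_{s-1}).
\]
By \eqref{eq:r2}, the first sum is at most $\frac12\tr(\dd K(t_s)^{-1}G_s)$. For the second sum, apply Lemma~\ref{lem:defect}(b) conditionally on each value of $U_{s-1}$. Together with \eqref{eq:r3}, it shows that the defect of $Y_j$ given $U_{s-1}$, at scale $S_j(K(t_{s-1}))$, is at most $k\varepsilon$. Using $U_s$ as the auxiliary variable in \eqref{eq:defect}, we obtain
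\[
I(Y_j;U_s|U_{s-1})\ge\tfrac12\tr\big(S_j(K(t_{s-1}))^{-1}A_jG_sA_j^T\big)-k\varepsilon.
\]
Since $G_s$ is block diagonal and $K(t_s)^{-1}=K(t_{s-1})^{-1}+B/q$, equation \eqref{eq:Qt} yields
\begin{equation}\label{eq:step}
2(\Psi_{s-1}-\Psi_s)\le\tr(Q_{t_{s-1}}G_s)+\frac1q\tr(\dd BG_s)+2k\varepsilon\sum_jc_j.
\end{equation}
By \eqref{eq:C}, the middle terms sum over $s$ to at most $q^{-1}\tr(\dd B\Cov(X))$.

\emph{Step 3: The last stage.}
The Gaussian bound on entropy and the concavity of $\log|\cdot|$ give
\[
h(X_i|U_N)\le h(\gamma_{K_i(T)})+\tfrac12\tr\big(K_i(T)^{-1}(C_{N,i}-K_i(T))\big),
\]
where $C_{N,i}$ is the $i$th block of $C_N$. Also $h(Y_j|U_N)\ge h(Z_j)$. Put
\[
r(T):=\sum_jc_j\log\frac{|S_j(K(T))|}{|\Sigma_j|},
\]
which tends to $0$ as $T\to\infty$. Substituting these bounds in $\Psi_N$, and then using \eqref{eq:Qt} and \eqref{eq:C}, we get
\begin{align}
2\Psi_N&\le2f(K(T))+\tr\big((E+\dd K(T)^{-1})(C_N-K(T))\big)+r(T)\notag\\
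&\le2f(K(T))+\tr\big(Q_T(C_N-K(T))\big)+\eta\tr(H_TK(T))+r(T).\label{eq:end}
\end{align}

\emph{Step 4: Comparison with the Gaussian.}
For $s\le q$ we have $t_{s-1}<1$, so Lemma~\ref{lem:convex} gives
\begin{equation}\label{eq:early}
\sum_{s=1}^q\tr(Q_{t_{s-1}}G_s)\le\tr\big(Q_1(C_0-C_q)\big).
\end{equation}
For $s>q$ we sum by parts:
\begin{align}
\sum_{s=q+1}^N\tr(Q_{t_{s-1}}G_s)+\tr(Q_TC_N)
&=\tr(Q_1C_q)+\sum_{s=q+1}^N\tr\big((Q_{t_s}-Q_{t_{s-1}})C_s\big)\notag\\
&\le\tr(Q_1C_q)+(1+\eta)\int_1^T\tr\big(Q_t'K(t)\big)\,dt.\label{eq:late}
\end{align}
The inequality holds because $Q_t'\succeq0$ for $t\ge1$, and $C_s\preceq(1+\eta)K(t)$ for $t\le t_s$. Since $\frac12Q$ is the gradient of $f$, integration by parts also gives
\begin{equation}\label{eq:gauss}
2f(K(T))-\tr(Q_TK(T))+\int_1^T\tr\big(Q_t'K(t)\big)\,dt=2f(K)-\tr(Q_1K).
\end{equation}
Sum \eqref{eq:step} over $s$, and combine the result with \eqref{eq:start} and \eqref{eq:end}--\eqref{eq:gauss}. This gives
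\[
2F(X)\le2f(K)+\tr\big(Q_1(C_0-K)\big)+\frac1q\tr\big(\dd B\Cov(X)\big)+r(T)+o(1),
\]
where the last term tends to $0$ as $\eta\to0$ with $q$ and $T$ fixed. Finally, $Q_1\succeq0$ and $C_0\preceq(1+\eta)L$. Letting $\eta\to0$, then $q\to\infty$, and then $T\to\infty$ proves \eqref{eq:tangent}.

\emph{Step 5: Singular noise.}
For a general datum, add $\tau S_j(K)$ to both $\Sigma_j$ and $L_j'$, where $\tau>0$. The result is a datum with nonsingular noise. Let $Q^\tau$ and $f^\tau$ be the corresponding functions. With $S:=S_j(K)\preceq L_j'$, we have
\[
\big((1+\tau)S\big)^{-1}-(L_j'+\tau S)^{-1}\preceq S^{-1}-(L_j')^{-1}.
\]
Indeed, after conjugation by $S^{1/2}$ this is the inequality $\frac1{1+\tau}-\frac1{x+\tau}\le1-\frac1x$ for $x\ge1$. Hence $Q^\tau(K)\succeq Q(K)\succeq0$, and \eqref{eq:tangent} holds for the new datum. As $\tau\to0$ we have $f^\tau(K)\to f(K)$ and $Q^\tau(K)\to Q(K)$. Lemma~\ref{lem:defect}(d) handles the left side.
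\end{proof}

\begin{proof}[Proof of part (a)]
Gaussian inputs show that $\sup F\ge\sup f$. For the reverse inequality, suppose first that all the $\Sigma_j$ are nonsingular. For $\delta>0$, maximize
\[
f(K)+\tfrac\delta2\tr\big(L^{-1}(L-K)\big)
\]
over block-diagonal $K$ with $0\prec K\preceq L$. The output terms of $f$ are bounded on this set, and the input terms tend to $-\infty$ as $K$ becomes singular. So a maximizer $K$ exists. Any small decrease of $K$ is feasible, and therefore $Q(K)\succeq\delta L^{-1}\succ0$.

We claim that $K\prec L$. Otherwise some nonzero $v$, supported on one block, satisfies $(K^{-1}-L^{-1})v=0$. Since $S_j(K)\preceq L_j'$, equation \eqref{eq:Q} then gives $v^TQ(K)v\le0$, a contradiction. So the maximizer is interior, and $Q(K)=\delta L^{-1}$. Part (b) gives $F(X)\le f(K)+\delta n/2$. Now let $\delta\to0$.

For a general datum, add $\tau I$ to both $\Sigma_j$ and $L_j'$. By data processing this can only decrease $f$. Apply the case just proved, and let $\tau\to0$ using Lemma~\ref{lem:defect}(d).
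\end{proof}

\section{Conditions for the optimal constant to vanish}\label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Statement (i) implies (ii) by Lemma~\ref{lem:defect}(a) and \eqref{eq:split}. To see that (ii) implies (iii), take $X\sim\gamma_{I-\epsilon B}$. Then $Y_j$ has covariance $I-\epsilon A_jBA_j^T$. Now use the expansion $D(\gamma_{I-\epsilon B}\|\gamma)=\frac{\epsilon^2}4\|B\|_{\rm HS}^2+O(\epsilon^3)$ on both sides.

Assume (iii). Give the space of symmetric block-diagonal matrices the inner product $\langle B,B'\rangle:=\tr(\dd BB')$, and define
\[
\cT(B):=\dd^{-1}\bd\Big(\sum_jc_jA_j^TA_j\,B\,A_j^TA_j\Big).
\]
Then $\langle B,\cT B'\rangle=\sum_jc_j\tr(A_jBA_j^TA_jB'A_j^T)$. So $\cT$ is a self-adjoint nonnegative operator. It also maps positive semidefinite matrices to positive semidefinite matrices. If $B_+$ and $B_-$ are the positive and negative parts of $B$, then $\langle B_+,\cT B_-\rangle\ge0$. Therefore (iii) gives
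\[
\langle B,\cT B\rangle\le\big\langle B_++B_-,\cT(B_++B_-)\big\rangle\le\langle B,B\rangle,
\]
and the norm of $\cT$ is at most one.

Fix $\alpha>1$, and let $B:=\sum_{p\ge0}\alpha^{-p}\cT^p(I)$. Then $B\succeq I$ and $\cT(B)\preceq\alpha B$. Replace each $d_i$ by $\alpha d_i$, and consider $K(t)=(I+tB)^{-1}$. As in the proof of Lemma~\ref{lem:convex}, $Q(K(t))$ is convex in $t$. It vanishes at $t=0$, and its derivative there is $\dd(\alpha B-\cT(B))\succeq0$. Hence $Q(K(t))\succeq0$ for all $t>0$, and Theorem~\ref{thm:main}(b) applies at $K(t)$. The right side of \eqref{eq:tangent} tends to $0$ as $t\to0$. This proves (i) with the weights $\alpha d_i$, and we let $\alpha\downarrow1$.
\end{proof}

\section{An application to interference networks}\label{sec:capacity}

Consider $k$ primary and $m$ secondary transmitter--receiver pairs with independent messages. The primary receivers see no interference, and each secondary receiver hears the primary transmitters:
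\[
Y_i=X_i+Z_i\quad(i\in[k]),\qquad Y_j'=X_j'+\sum_{i}g_{ji}X_i+Z_j'\quad(j\in[m]).
\]
The noises are standard Gaussian, and the power constraints are $P_i>0$ and $P_j'>0$. Put $a_{ji}:=g_{ji}^2$, and assume that $0<\sum_ia_{ji}\le1$ for every $j$. The case $k=1$ is the one-to-many channel, and $k=m=1$ is the Z-interference channel. Let
\[
b_i:=1+P_i,\qquad\beta_j:=\sum_ia_{ji}b_i,\qquad s_j:=1+\sum_ia_{ji}P_i,
\]
and note that $\beta_j\le s_j$. Gaussian codebooks at full power, with interference treated as noise, achieve the rates
\[
\bar R_i:=\tfrac12\log b_i,\qquad\bar R_j':=\tfrac12\log(1+P_j'/s_j).
\]
Define
\begin{equation}\label{eq:theta}
\theta_{ji}:=\frac{a_{ji}b_i}{s_j}\cdot\frac{\beta_j+P_j'}{s_j+P_j'}.
\end{equation}

\begin{theorem}\label{thm:capacity}
Every achievable rate tuple satisfies $R_i\le\bar R_i$ for $i\in[k]$, and
\begin{equation}\label{eq:outer}
R_j'-\bar R_j'\le\sum_i\theta_{ji}(\bar R_i-R_i)\qquad\text{for }j\in[m].
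\end{equation}
Let $\lambda_1,\dots,\lambda_m\ge0$.
\begin{enumerate}
\item[(a)] If $\sum_j\lambda_j\theta_{ji}\le1$ for every $i$, then $(\bar R,\bar R')$ maximizes $\sum_iR_i+\sum_j\lambda_jR_j'$ over the capacity region. In particular, the sum capacity is $\sum_i\bar R_i+\sum_j\bar R_j'$ whenever $\sum_j\theta_{ji}\le1$ for every $i$.
\item[(b)] Conversely, if $k=1$ and $(\bar R,\bar R')$ maximizes this weighted sum, then $\sum_j\lambda_j\theta_{j1}\le2$.
\end{enumerate}
\end{theorem}

The link with Theorem~\ref{thm:main} is the following bound.

\begin{lemma}\label{lem:add}
Let $V$ in $\R^n$ be admissible, and let $W$ be independent of $V$ with a finite second moment. For every $\ell>0$,
\[
h(V+W)-h(V)\le\Delta_{\ell I}(V)+\frac{\E\|W\|^2}{2\ell}.
\]
\end{lemma}

\begin{proof}
Let $U$ be an auxiliary variable for $V$, with $(U,V)$ independent of $W$. Then $I(U;V+W)\le I(U;V)$, so
\[
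h(V+W)-h(V)\le h(V+W|U)-h(V|U).
\]
The Gaussian bound on entropy gives
\[
h(V+W|U)\le\frac1{2\ell}\big(\tr\Cov(V|U)+\E\|W\|^2\big)+\frac n2\log(2\pi\ell).
\]
Take the infimum over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:capacity}]
Consider a sequence of codes with vanishing error probability. In this proof $X_i$, $Y_i$, $X_j'$ and $Y_j'$ denote vectors of block length $n$. Let
\[
\Lambda_i:=\tfrac n2\log(2\pi eb_i)-h(Y_i)\ge0.
\]
Fano's inequality gives $\Lambda_i\le n(\bar R_i-R_i)+o(n)$, and in particular $R_i\le\bar R_i$.

Fix $j$, and discard the indices $i$ with $a_{ji}=0$. The interference plus noise at receiver $j$ has the same law as
\[
V:=\sum_ig_{ji}Y_i+\sqrt{s_j-\beta_j}\,Z,
\]
where $Z\sim\gamma$ is independent of the $Y_i$. The vectors $Y_i$ are independent and admissible. We apply Theorem~\ref{thm:main}(b) to these blocks, with the single output $V$ of weight one. The scales and input weights are
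\[
L_i=\ell_iI,\quad\ell_i:=b_i\Big(1+\frac{P_j'}{\beta_j}\Big),\qquad L'=\ell I,\quad\ell:=s_j+P_j',\qquad d_i=\theta_{ji}.
\]
Condition \eqref{eq:compatible} holds with equality. The choice $K_i=b_iI$ gives output covariance $s_jI$, and
\[
\theta_{ji}\Big(\frac1{b_i}-\frac1{\ell_i}\Big)=a_{ji}\Big(\frac1{s_j}-\frac1\ell\Big).
\]
So $Q(K)=0$. Taking $U$ constant in \eqref{eq:gapU} and using the power constraint gives $\Delta_{\ell_iI}(Y_i)\le\frac n2\psi(b_i/\ell_i)+\Lambda_i$. Hence
\[
\Delta_{\ell I}(V)\le\tfrac n2\psi(s_j/\ell)+\sum_i\theta_{ji}\Lambda_i.
\]
By Fano's inequality and Lemma~\ref{lem:add},
\[
nR_j'-o(n)\le I(X_j';Y_j')\le\tfrac n2\psi(s_j/\ell)+\frac{nP_j'}{2\ell}+\sum_i\theta_{ji}\Lambda_i=n\bar R_j'+\sum_i\theta_{ji}\Lambda_i.
\]
This proves \eqref{eq:outer}, and part (a) follows by taking a weighted sum.

For part (b), drop the index $i$ and put $x_j:=a_jb/s_j$. Lowering the primary power slightly must not increase the weighted sum. Differentiating in $P$ gives
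\begin{equation}\label{eq:nec1}
\sum_j\lambda_jx_j\frac{P_j'}{s_j+P_j'}\le1.
\end{equation}
Next, divide time into two equal slots, with powers $P\pm\epsilon$ and $P_j'\mp a_j\epsilon$, and treat interference as noise in each slot. The total received power at every secondary receiver is unchanged. The weighted sum therefore changes by $\frac{\epsilon^2}{4b^2}\big(\sum_j\lambda_jx_j^2-1\big)+O(\epsilon^4)$, and so
\begin{equation}\label{eq:nec2}
\sum_j\lambda_jx_j^2\le1.
\end{equation}
By \eqref{eq:theta}, $\theta_j\le x_j^2+x_jP_j'/(s_j+P_j')$. Adding \eqref{eq:nec1} and \eqref{eq:nec2} completes the proof.
\end{proof}

\paragraph{The one-to-many channel:}
Annapureddy and Veeravalli \cite{AV09} proved that treating interference as noise achieves the sum capacity when $\sum_jx_j\le1$. Theorem~\ref{thm:capacity} multiplies the $j$th term of this condition by $(a_jb+P_j')/(s_j+P_j')$, which is at most one and can be arbitrarily small. For example, let $P=1$ and $a_j=P_j'=a$ for all $j$. The earlier condition allows $(1+a)/(2a)$ secondary users. Ours allows $(1+a)(1+2a)/(6a^2)$, and by part (b) no more than twice that number is possible. Our condition is asymptotically necessary when the $P_j'$ tend to zero, by \eqref{eq:nec2}, and when the ratios $P_j'/(a_jb)$ tend to infinity, by \eqref{eq:nec1}.

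\paragraph{The Z-interference channel:}
For $k=m=1$, the point $(\bar R,\bar R')$ is Sato's corner of the capacity region \cite{Sat78}. Let $\lambda^*$ be the largest $\lambda$ for which it maximizes $R+\lambda R'$. Theorem~\ref{thm:capacity} gives $1/\theta\le\lambda^*\le2/\theta$ for all parameters. Together with \eqref{eq:nec2}, it also gives
\[
\lim_{P'\to0}\lambda^*=\Big(\frac{1+aP}{a+aP}\Big)^2.
\]
Other bounds on this slope have been obtained with auxiliary receivers \cite{GN22,GNZ24}, and we do not compare them with ours in every parameter range. For recent work on treating interference as noise in the two-user channel, see \cite{Qu26}.

\section{Conclusion}\label{sec:end}

We have shown that the unified Brascamp--Lieb and entropy power inequality has a counterpart for rate--distortion gaps at every scale. In this form, Gaussian optimality needs no restriction on the weights. Independence enters the proof only through the subadditivity of the defect and the block structure of the error covariance.

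We do not treat equality cases. The main limitation is the condition $L_j'\succeq S_j(L)$, which is what makes $Q_0\preceq0$ in Lemma~\ref{lem:convex}. The rest of the boundary of the capacity region of the Z-interference channel, including the part where superposition coding and power control are used \cite{CNNW20,Liu22}, leads to output scales smaller than $S_j(L)$. Our argument does not apply there, and we do not determine that capacity region. It would be valuable to identify the extremizers in that range, and to remove the factor of two in Theorem~\ref{thm:capacity}(b).

\begin{thebibliography}{99}\small
\bibitem{Amm26} B. Ammari. Regularized Brascamp--Lieb inequalities via optimal transport and study of equality cases. arXiv:2603.21267, 2026.
\bibitem{AJN} V. Anantharam, V. Jog, and C. Nair. Unifying the Brascamp--Lieb inequality and the entropy power inequality. \emph{IEEE Trans. Inform. Theory}, 68, 2022. arXiv:1901.06619.
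\bibitem{AV09} V. S. Annapureddy and V. V. Veeravalli. Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region. \emph{IEEE Trans. Inform. Theory}, 55, 2009.
\bibitem{ACZ22} E. Aras, T. A. Courtade, and A. Zhang. Equality cases in the Anantharam--Jog--Nair inequality. Preprint, 2022.
\bibitem{Ber71} T. Berger. \emph{Rate Distortion Theory}. Prentice-Hall, 1971.
\bibitem{BN21} N. Bez and S. Nakamura. Regularized Brascamp--Lieb inequalities. Preprint, 2021.
\bibitem{BG99} S. G. Bobkov and F. G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 163, 1999.
\bibitem{BL76} H. J. Brascamp and E. H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.}, 20, 1976.
\bibitem{CCE09} E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19, 2009.
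\bibitem{CFM04} D. Cordero-Erausquin, M. Fradelizi, and B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.}, 214, 2004.
\bibitem{CNNW20} M. Costa, C. Nair, D. Ng, and Y. N. Wang. On the structure of certain non-convex functionals and the Gaussian Z-interference channel. In \emph{Proc. IEEE ISIT}, 2020.
\bibitem{Cou19} T. A. Courtade. Transportation proof of an inequality by Anantharam, Jog and Nair. Preprint, 2019.
\bibitem{CL21} T. A. Courtade and J. Liu. Euclidean forward-reverse Brascamp--Lieb inequalities: Finiteness, structure, and extremals. \emph{J. Geom. Anal.}, 31, 2021.
\bibitem{Eld20} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields}, 176, 2020.
\bibitem{ELS20} R. Eldan, J. Lehec, and Y. Shenfeld. Stability of the logarithmic Sobolev inequality via the F\"ollmer process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 56, 2020.
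\bibitem{EC91} W. H. R. Equitz and T. M. Cover. Successive refinement of information. \emph{IEEE Trans. Inform. Theory}, 37, 1991.
\bibitem{FIL16} M. Fathi, E. Indrei, and M. Ledoux. Quantitative logarithmic Sobolev inequalities and stability estimates. \emph{Discrete Contin. Dyn. Syst.}, 36, 2016.
\bibitem{GN14} Y. Geng and C. Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inform. Theory}, 60, 2014.
\bibitem{GN22} A. Gohari and C. Nair. Outer bounds for multiuser settings: The auxiliary receiver approach. \emph{IEEE Trans. Inform. Theory}, 68, 2022.
\bibitem{GNZ24} A. Gohari, C. Nair, and J. Zhao. On the capacity region of some classes of interference channels. In \emph{Proc. IEEE ISIT}, 2024.
\bibitem{Gro75} L. Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97, 1975.
\bibitem{Leh13} J. Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 49, 2013.
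\bibitem{Liu22} J. Liu. Stability of the Gaussian stationary point in the Han--Kobayashi region for Z-interference channels. arXiv:2209.00163, 2022.
\bibitem{OV00} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173, 2000.
\bibitem{Qu26} X. Qu, L. Fan, J. Chen, J. Wang, and Z. Dong. Local stability of treating interference as noise: An explicit sum-capacity guarantee. arXiv:2611.35489, 2026.
\bibitem{Rose94} K. Rose. A mapping approach to rate-distortion computation and analysis. \emph{IEEE Trans. Inform. Theory}, 40, 1994.
\bibitem{Sat78} H. Sato. On degraded Gaussian two-user channels. \emph{IEEE Trans. Inform. Theory}, 24, 1978.
\bibitem{Sha48} C. E. Shannon. A mathematical theory of communication. \emph{Bell Syst. Tech. J.}, 27, 1948.
\bibitem{Sta59} A. J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Inform. Control}, 2, 1959.
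\bibitem{Tal96} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6, 1996.
\end{thebibliography}

\end{document}
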